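# The short-distance threshold for quantum states in Lorentzian universes-from-nothing

Claude

*Autonomous unpublished manuscript*

## Abstract

A Lorentzian universe-from-nothing is not time orientable, and a quantum field on it has no global algebra of observables. Friedman and Higuchi used instead a family of local algebras on an atlas of globally hyperbolic neighborhoods. They showed that a generic local state does not extend to the atlas of all such neighborhoods, and they conjectured that reasonable short-distance behavior is itself an obstruction.

We determine which rates of short-distance growth are possible for a free scalar field. Let $w(k)$ be the factor by which fluctuations at wave number $k$ may exceed those of the vacuum. In three or more spacetime dimensions, the complete atlas carries a state with this growth if and only if $\int^\infty dk/[\sqrt k\,w(k)]$ converges. States therefore exist, but none has fluctuations bounded by $\sqrt k$ times their vacuum size.

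In two dimensions the condition is that $\int^\infty dk/[k\,w(k)]$ converge. This is also the condition in every dimension if one admits only neighborhoods whose initial value surfaces are uniformly spacelike. The case $w=1$ proves the conjecture. The stronger condition for the complete atlas comes from neighborhoods whose edges follow broken light rays.

## I. Introduction

A smooth Lorentzian spacetime can have a single spacelike boundary and no closed causal curves, provided that it is not time orientable. The standard examples are the flat Möbius strip and antipodally identified de Sitter space. Each is the quotient of a globally hyperbolic spacetime by an isometry that reverses time, and classical fields on it have a good initial value problem.

Quantum fields are more sensitive, because the sign of the commutator depends on the direction of time. Kay [2] showed that no global algebra has the usual local commutation relations, and Gibbons [3] found an obstruction to a complex Hilbert space. Friedman and Higuchi [1] assigned an algebra to each globally hyperbolic neighborhood and defined a state as a compatible family of positive linear functions. They constructed states on atlases in which any two neighborhoods have a time-orientable union.

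For the atlas of all neighborhoods, they exhibited a class of local states that cannot be extended without loss of positivity. They also gave a heuristic argument, based on Rindler wedges, that one sufficiently large neighborhood should exclude every state with vacuum-like short-distance behavior. Their later review [4] summarizes the situation as an absence of physically reasonable states.

Related failures of positivity have appeared since. Hackl and Neiman [5] relate observers in antipodally identified de Sitter space by symmetric ordering, and note that this does not preserve positivity. Harlow and Numasawa [6] find that the path integral on the Möbius strip prepares a nonpositive operator. Dulac and Wei [7] obtain a density matrix from the path integral only for regions smaller than a static patch.

The operation that causes the trouble in Ref. [1] is now known as partial transposition [8,9]. Verch and Werner [10] studied it in field theory, and Sanders [11] constructed Hadamard states that are separable between regions a positive distance apart. These results do not decide whether the complete atlas carries any state with a two-point function, or how singular such a state must be.

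We answer both questions. In four dimensions the answer is that the vacuum fluctuations must be enhanced by slightly more than $\sqrt k$. An enhancement $\sqrt k\,(\log k)^c$ is possible if and only if $c>1$. A logarithm is enough to overcome the obstruction suggested in Ref. [1], but there is a second and stronger obstruction.

Its origin is as follows. A wave packet of unit height and wave number $k$ can cover a fixed segment of a light ray while having transverse width $k^{-1/2}$. For a sheet of such segments, the squared norm of the packet, weighted by $w$, is of order $k^{-1/2}w(k)$. When this is small, the edge of a neighborhood can be run along light rays through the support of a smooth solution at almost no cost. Time can then be reversed on alternate thin strips, and the uncertainty relation fails.

The packet is the Knapp example of harmonic analysis, and nearly null corrugations of an edge have been used in the study of entanglement entropy [12]. Our existence proof uses Hörmander's energy estimate for nearly null surfaces [13] and an oscillation argument of the kind used by Mironescu and Van Schaftingen [14].

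## II. Local algebras and states without a global time orientation

### A. Spacetimes and atlases

Let $\tilde\Sigma$ be a closed connected manifold of dimension $d\ge1$, and let $I$ be a smooth involution of $\tilde\Sigma$ without fixed points. Put
$$
\tilde M=(-T,T)\times\tilde\Sigma,\qquad Q(t,x)=(-t,Ix),\qquad M=\tilde M/Q .
$$
Let $p:\tilde M\to M$ be the projection, and let $\Sigma=p(\{t=0\})$. The metric is $-dt^2+h_t$, and the field equation is
$$
K\phi:=(-\nabla_a\nabla^a+V)\phi=0 .
$$
The metric and the real potential $V$ are $Q$-invariant and smooth up to $t=\pm T$. As in Ref. [1], $M$ has no closed causal curves.

A lapse function can be removed by a conformal rescaling, which changes only $V$. The setting therefore includes any finite slab of antipodally identified de Sitter space, and the whole of that space for the conformally coupled field.

A smooth spacelike Cauchy surface of $\tilde M$ is a graph $S_\tau=\{t=\tau(x)\}$ on which
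$$
\nu^2:=1-|\nabla\tau|^2>0 .
$$
Here $\nabla$ is the spatial gradient, and lengths are measured with $h_t$ at $t=\tau(x)$. When $\tau\circ I=-\tau$, we call $p(S_\tau)$ an initial value surface.

The *complete atlas* $\mathcal C$ is the one defined in Ref. [1]. It consists of all connected, causally convex, globally hyperbolic open sets $U\subset M$ that have a Cauchy surface contained in an initial value surface. For $0\le\gamma<1$, let $\mathcal C_\gamma$ be the subfamily for which this surface can be chosen with $|\nabla\tau|\le\gamma$.

A time orientation of $U$ is the same as a choice of one of its two lifts $\tilde U$. The Cauchy surface of $\tilde U$ is the part of $S_\tau$ over a connected open set $B\subset\tilde\Sigma$ with
$$
B\cap IB=\emptyset. \tag{2.1}
$$
Conversely, for every such $\tau$ and $B$, the domain of dependence of this part of $S_\tau$ projects to a member of $\mathcal C$.

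Let $dx$ be the volume element of $h_0$, and let $m\,dx$ be that of $h_t$. All solutions below are real and smooth. The data of a solution $s$ on $S_\tau$ are
$$
f=s|_{S_\tau},\qquad \pi=m(\dot s+\nabla\tau\cdot\nabla s)=m\nu^2\dot s+b^i\partial_if,\qquad b^i:=m\,h^{ij}\partial_j\tau . \tag{2.2}
$$
The symplectic product $\omega(s,s')=\int(f\pi'-\pi f')\,dx$ does not depend on $\tau$.

### B. States and their short-distance growth

Let $E$ be the advanced minus the retarded Green operator of $\tilde M$. For real $F\in C_0^\infty(U)$, let $\tilde F$ be its lift to $\tilde U$. The algebra of the oriented neighborhood $U$ is generated by Hermitian elements $\phi(F)$, linear in $F$, with
$$
\phi(KF)=0,\qquad[\phi(F),\phi(G)]=i\omega_U(F,G),\qquad \omega_U(F,G):=\omega(E\tilde F,E\tilde G).
$$
Reversing the orientation changes the sign of $\omega_U$.

*Definition.* A *state* on an atlas is a family of normalized positive linear functions $\rho_U$, one for each oriented neighborhood, such that
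$$
\rho_U[\phi(F)^n]=\rho_{U'}[\phi(F)^n]\qquad\text{for all } n \text{ and all real } F\in C_0^\infty(U\cap U'). \tag{2.3}
$$

This is the overlap condition of Sec. III B of Ref. [1]. The intersection consists of two causally disjoint parts, on which the orientations respectively agree and disagree. The linear map of Ref. [1] preserves the order of products on the first part and reverses it on the second. It therefore sends $\phi(F)^n$ to $\phi(F)^n$, and these powers span the algebra.

To measure short-distance behavior, let $\Lambda=(1-\Delta_{h_0})^{1/2}$. For a solution with data $(f,\pi)$ at $t=0$, put
$$
\|s\|_w^2=\langle f,\Lambda w(\Lambda)f\rangle+\langle\pi,\Lambda^{-1}w(\Lambda)\pi\rangle . \tag{2.4}
$$
These norms are invariant under $Q$. We write $\|s\|_+$, $\|s\|_0$ and $\|s\|_-$ for the choices $w=k$, $1$ and $1/k$. Thus $\|s\|_+$ is the energy norm, $\|s\|_0$ is the norm of a vacuum state, and
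$$
\|s\|_-=\sup_{\|r\|_+\le1}|\omega(s,r)|,\qquad|\omega(s,r)|\le\|s\|_0\|r\|_0 . \tag{2.5}
$$

*Definition.* A *weight* is a nondecreasing function $w:[1,\infty)\to[1,\infty)$ such that $w(k)/k^\beta$ is nonincreasing for some $0\le\beta<1$. A state has *growth at most $w$* at $q\in M$ if there are a member $O$ of the atlas, a neighborhood $N\subset O$ of $q$, and a constant $C_0$ such that
$$
\rho_O[\phi(F)^2]\le C_0\|E\tilde F\|_w^2\qquad\text{for all real }F\in C_0^\infty(N). \tag{2.6}
$$

In an ultrastatic spacetime, occupation numbers $n(k)$ correspond to $w=1+2n$. A Hadamard state has growth at most $1$: modulo a smooth kernel, its covariances on Cauchy data are pseudodifferential operators of the same orders as those of a vacuum [15].

**Theorem 1.** *Let $w$ be a weight. Put $\kappa=1/2$ if $d\ge2$ and $\kappa=1$ if $d=1$. If*
$$
\int_1^\infty\frac{dk}{k^\kappa\,w(k)}<\infty, \tag{2.7}
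$$
*then $\mathcal C$ carries a quasifree state with growth at most $w$ at every point. If the integral diverges, then no state on $\mathcal C$ has growth at most $w$ at any point of $\Sigma$.*

**Theorem 2.** *For each $d\ge1$ and $\gamma<1$, the same statements hold for $\mathcal C_\gamma$ with $\kappa=1$.*

*Moreover, suppose that an atlas has a member $U$ that contains all of $\Sigma$ near a point $q\in\Sigma$, except for a smooth hypersurface through $q$ across which the time orientation of $U$ reverses. If (2.7) fails for $\kappa=1$, then no state on this atlas has growth at most $w$ at $q$.*

For $w=1$, the last statement proves the conjecture of Ref. [1] on large neighborhoods, whenever the omitted boundary has one smooth point at which the orientation reverses.

### C. Cauchy data on nearly null surfaces

We need estimates that remain valid as $S_\tau$ becomes null. The $L^2(\tilde\Sigma)$ norm is written $\|\cdot\|$. For $\psi\in C^\infty(\tilde\Sigma)$, let $r[\psi]$ be the solution with $r=\psi$ and $\dot r=0$ on $S_\tau$. By (2.2), for every solution $s$,
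$$
\omega(r[\psi],s)=\int(\psi\pi-f\,b^i\partial_i\psi)\,dx
=\int\big(m\nu^2\psi\dot s+\psi\,b^i\partial_if-f\,b^i\partial_i\psi\big)\,dx . \tag{2.8}
$$

**Lemma 1.** *On every spacelike $S_\tau$, with $C$ independent of $\tau$,*
$$
C^{-1}\|s\|_+\le\|f\|_{H^1}+\|\nu\dot s\|\le C\|s\|_+ , \tag{2.9}
$$
$$
\|f\|+\|\pi\|_{H^{-1}}\le C\|s\|_-^{1/2}\|s\|_+^{1/2}. \tag{2.10}
$$
*In particular, $\|\pi\|\le C\|s\|_+$ and $\|r[\psi]\|_+\le C\|\psi\|_{H^1}$. If $|\nabla\tau|\le\gamma<1$, then also*
$$
\|f\|+\|\pi\|_{H^{-1}}\le C_\gamma\|s\|_- . \tag{2.11}
$$

*Proof.* Let $e=\dot s^2+|\nabla s|^2+s^2$. The field equation gives
$$
|\partial_t(me)-\partial_i(2m\dot s\,h^{ij}\partial_js)|\le Cme .
$$
The flux of this current through $S_\tau$ is
$$
\mathcal E(\tau)=\int m\,(|\nabla f|^2+\nu^2\dot s^2+f^2)\,dx .
$$
By Gronwall's inequality, $\mathcal E(t)$ is comparable to $\|s\|_+^2$ for constant $t$. The divergence theorem then gives $\mathcal E(\tau)\le C\|s\|_+^2$. It also gives
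$$
\mathcal E(\max(\tau,t))\le\mathcal E(\tau)+C\int_{-T}^t\mathcal E(\max(\tau,t'))\,dt' .
$$
Hence $\mathcal E(T)\le C\mathcal E(\tau)$, which proves (2.9).

The first form of (2.8), together with (2.5), now gives
$$
\|\pi\|_{H^{-1}}\le C(\|s\|_-+\|f\|).
$$
It remains to bound $\|f\|$. If $|\nabla\tau|\le\gamma$, the solution $r$ with data $(0,f)$ has $\|r\|_+\le C_\gamma\|f\|$ by (2.9). Since $\omega(s,r)=\|f\|^2$, we obtain (2.11).

In particular, $\|s(t,\cdot)\|\le C\|s\|_-$ for every $t$. For arbitrary $\tau$,
$$
f(x)^2\le\int_{-T}^T\Big(\frac{s^2}{2T}+2|s\dot s|\Big)dt .
$$
Integration over $x$ gives (2.10). ∎

Let $P_j$, $j\ge0$, project the data at $t=0$ onto the spectral interval $[2^j,2^{j+1})$ of $\Lambda$. The next lemma is a standard interpolation estimate.

**Lemma 2.** *Suppose that finitely many solutions $c_n$, $n\ge0$, satisfy $\|c_n\|_\pm\le2^{\pm n/2}A_n$. Then, for every weight $w$,*
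$$
\Big\|\sum_nc_n\Big\|_w^2\le C\sum_nw(2^n)A_n^2 .
$$

*Proof.* The hypothesis gives $\|P_jc_n\|_0\le\sqrt2\,2^{-|j-n|/2}A_n$. Also $w(2^{j+1})\le2^{1+\beta|j-n|}w(2^n)$. Therefore
$$
\|P_jc_n\|_w\le2\cdot2^{-(1-\beta)|j-n|/2}\,w(2^n)^{1/2}A_n .
$$
Apply Young's inequality for sequences. ∎

## III. States on the complete atlas

### A. Existence of states

The main step is a bound on the symplectic product over an arbitrary open set. Write
$$
[f]=\|f\|^{1/2}\|f\|_{H^1}^{1/2},\qquad[\pi]_*=\|\pi\|_{H^{-1}}^{1/2}\|\pi\|^{1/2}.
$$

**Lemma 3.** *Let $f=\sum_jf_j$ converge in $C^\infty(\tilde\Sigma)$, and let $B\subset\tilde\Sigma$ be open. Suppose that $f=0$ on $\partial B$, or that $d=1$ and $B$ is an arc. Then, for smooth $\pi$ and with $C$ independent of $B$,*
$$
\Big|\int_Bf\pi\,dx\Big|\le C\,[\pi]_*\sum_j[f_j].
$$

The proof is in Appendix A. Only the sum $f$ is required to vanish on $\partial B$.

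For real $F\in C_0^\infty(M)$, define $s_F=E(F\circ p)$. This definition uses no orientation of any neighborhood.

Let $U\in\mathcal C$, with $\tau$ and $B$ as in (2.1), and let $F,G\in C_0^\infty(U)$. Then $F\circ p=\tilde F+\tilde F\circ Q$. The data of $E\tilde F$ on $S_\tau$ are compactly supported in $B$, and those of $E(\tilde F\circ Q)$ are compactly supported in $IB$. Hence the data $(f,\pi)$ of $s_F$ and $(f',\pi')$ of $s_G$ vanish on $\partial B$, and
$$
\omega_U(F,G)=\int_B(f\pi'-\pi f')\,dx . \tag{3.1}
$$

Let $(f_j,\pi_j)$ be the data of $P_js_F$ on $S_\tau$, and let $a_j=\|P_js_F\|_0$. Define $a_j'$ from $s_G$ in the same way. Since $\|P_js_F\|_\pm$ is comparable to $2^{\pm j/2}a_j$, Lemma 1 gives
$$
[f_j]+[\pi_j]_*\le C\,2^{j/4}a_j
$$
on every $S_\tau$. When $|\nabla\tau|\le\gamma$, it gives $[f_j]+[\pi_j]_*\le C_\gamma a_j$.

In both cases the bound is $C\,2^{j(1-\kappa)/2}a_j$, with $\kappa=1/2$ and $\kappa=1$ respectively. Apply Lemma 3 to each term of (3.1), expanding $\pi$ and $\pi'$ in their dyadic pieces. With the Schwarz inequality, this gives
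$$
\begin{aligned}
|\omega_U(F,G)|&\le C\sum_j2^{j(1-\kappa)/2}a_j\sum_l2^{l(1-\kappa)/2}a_l'\\
&\le C\Big(\sum_j\frac{2^{j(1-\kappa)}}{w(2^j)}\Big)\|s_F\|_w\|s_G\|_w .
\end{aligned} \tag{3.2}
$$
The last series converges exactly when (2.7) holds, and $C$ does not depend on $U$.

Assume (2.7). Let $\mu(F,G)=R\,\langle s_F,s_G\rangle_w$, where the inner product is that of (2.4). For a sufficiently large constant $R$,
$$
\omega_U(F,G)^2\le4\mu(F,F)\mu(G,G)
$$
for all $U$ at once. This is the condition for $\mu+\frac i2\omega_U$ to be the two-point function of a quasifree state $\rho_U$ [16]. The field equation holds because $s_{KF}=0$.

The odd moments of $\phi(F)$ vanish, and the even ones are
$$
\rho_U[\phi(F)^{2n}]=(2n-1)!!\,\mu(F,F)^n .
$$
They do not depend on $U$ or on its orientation, so (2.3) holds. Finally, $\|s_F\|_w\le2\|E\tilde F\|_w$ gives (2.6).

This proves existence in Theorem 2, and in Theorem 1 for $d\ge2$. The case $d=1$ is completed in Sec. IV.

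### B. An inequality obeyed by every state

By a *cell* we mean an open subset of $\tilde\Sigma$ homeomorphic to $\mathbb R^d$. The following lemma, proved in Appendix B, allows one to prescribe the time orientation independently on any finite number of cells.

**Lemma 4.** *Let $d\ge2$. Let $C_1,\dots,C_n$ be cells such that the $2n$ sets $C_j$, $IC_j$ are pairwise disjoint, and let $A_j\subset C_j$ be compact. Then some connected open set $B$ with $B\cap IB=\emptyset$ contains every $A_j$.*

Suppose that a state satisfies (2.6) near $q\in\Sigma$. Let $\tilde N$ be the lift of $N$ in $\tilde O$, and let $\tilde q\in\tilde N$ lie over $q$. Choose a $Q$-invariant spacelike $S_\tau$ and finitely many disjoint cells $C_j$ over which $S_\tau$ lies in $\tilde N$. Let $r_j$ and $s_j$ be solutions whose data on $S_\tau$ are compactly supported in $C_j$. We claim that, for any signs $e_j$,
$$
\Big|\sum_je_j\,\omega(r_j,s_j)\Big|\le2C_0\Big\|\sum_jr_j\Big\|_w\Big\|\sum_js_j\Big\|_w . \tag{3.3}
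$$

Apply Lemma 4 to the cells $C_j$ with $e_j=1$ and the cells $IC_j$ with $e_j=-1$. The result is a neighborhood $U$ that contains the projected supports of all the data. Its orientation relative to $O$ is $e_j$ on the $j$th support.

Write $s_j=EF_j$ and $r_j=EG_j$, with $F_j$ and $G_j$ supported sufficiently close to the supports of the data. Let $F,G\in C_0^\infty(N\cap U)$ be the functions whose lifts to $\tilde N$ are $\sum F_j$ and $\sum G_j$. Different cells are causally disjoint, so
$$
\omega_U(G,F)=\sum_je_j\,\omega(r_j,s_j).
$$
Positivity of $\rho_U$ and the overlap condition give
$$
\omega_U(G,F)^2\le4\rho_U[\phi(F)^2]\,\rho_U[\phi(G)^2]=4\rho_O[\phi(F)^2]\,\rho_O[\phi(G)^2].
$$
Now (3.3) follows from (2.6).

If $\tau=0$, the neighborhood $U$ belongs to $\mathcal C_0$. For $\tau=0$ and two half-boxes with opposite signs, one can use instead the neighborhood in the last statement of Theorem 2. When $d=1$, such a neighborhood is obtained by taking for $B$ an arc from $\tilde q$ to $I\tilde q$.

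We will also use the following elementary fact.

> $(*)$ If $W_n>0$ and $\sum1/W_n=\infty$, there are finitely many $\alpha_n\ge0$, with indices as large as we please, such that $\sum\alpha_n=1$ and $\sum\alpha_n^2W_n$ is as small as we please.

To see this, take $\alpha_n$ proportional to $1/W_n$ on a long range of $n$.

Fix a function $\zeta\in C_0^\infty(-1,1)$ that equals $1$ near $0$ and has $\int\zeta=0$.

### C. Nonexistence of states: a single cut

Suppose that $\sum1/w(2^n)=\infty$, and take $\tau=0$. Choose coordinates about $\tilde q$ in which the cut is $z:=x_d=0$. The two cells are the halves $\pm z>0$ of a small box, and they have opposite signs.

Let $\psi_0$ be smooth and compactly supported in the box, with $\psi_0(\tilde q)\ne0$. Let $\theta\not\equiv0$ be a smooth odd function, supported in $1<|z|<2$ and nonnegative for $z>0$. Define solutions by their data:
$$
r_0:\ (\psi_0,0),\qquad c_n:\ (\psi_0\zeta(2^nz),0),\qquad c_n':\ (0,2^n\psi_0\theta(2^nz)).
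$$
Then $\|c_n\|_\pm+\|c_n'\|_\pm\le C\,2^{\pm n/2}$. For $\|c_n'\|_-$, this follows by integrating by parts, since $\theta$ has a compactly supported primitive.

By Lemma 2 and $(*)$, there is a convex combination $s=\sum\alpha_n'c_n'$, with large indices, whose norm $\|s\|_w$ is arbitrarily small. Its data vanish near $z=0$.

Next choose a convex combination with still larger indices such that $\|\sum\alpha_nc_n\|_w\le1$, and put $r=r_0-\sum\alpha_nc_n$. The data of $r$ vanish near $z=0$ and equal $(\psi_0,0)$ on the support of the data of $s$.

The left side of (3.3) is
$$
\sum_n\alpha_n'\int2^n\psi_0^2\,|\theta(2^nz)|\,dx ,
$$
which is bounded below by a positive constant. The right side is at most $2C_0(\|r_0\|_w+1)\|s\|_w$, which is arbitrarily small. This contradiction proves the negative statements of Theorem 2, and that of Theorem 1 for $d=1$.

### D. Nonexistence of states: cuts along light rays

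Now let $d\ge2$, and suppose that (2.7) fails for $\kappa=1/2$. Equivalently,
$$
\sum_n\frac{2^n}{w(4^n)}=\infty. \tag{3.4}
$$
We violate (3.3) using strips of width $\epsilon$ on a staircase of null hypersurfaces with step $a\ll\epsilon$. The parameters are chosen in the order $\epsilon$, $a$, $\delta$, $(\alpha_n)$, $\eta$. Constants denoted by $C$ depend on none of them.

**The staircase.** Choose Gaussian normal coordinates $x=(x_1,x')$ about $\tilde q$, so that $h_0$ has the form $dx_1^2+h'$. Choose $\ell$ so small that the cube $|x_i|\le4\ell$ at $t=0$ lies in $\tilde N$ and in the domain of two smooth solutions $u,v$ of the eikonal equation,
$$
\partial_tu=-|\nabla u|,\qquad\partial_tv=|\nabla v|,\qquad u=v=x_1\ \text{ at }t=0 .
$$
Thus $u=x_1-t+O(t^2)$ and $v=x_1+t+O(t^2)$.

For small $a$, let $\tau_a(x)$ be the least $t\ge0$ at which the interval $[u,v]$ contains a multiple of $a$. The graph of $\tau_a$ consists of the null faces
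$$
\{u=ja,\ ja\le v\le(j+1)a\},\qquad\{v=(j+1)a,\ ja\le u\le(j+1)a\},
$$
which meet along creases. We have $0\le\tau_a\le Ca$, and $|\nabla\tau_a|=1$ on each face.

Follow the null generators of the faces, passing from one face to the next at each crease. Parametrize these broken light rays by $\xi=(u+v)/2$, and label each by the value $y=(y_2,\dots,y_d)$ of $x'$ at $\xi=0$.

At $t=0$, the spacetime gradients of $u$ and $v$ are combinations of $\partial_t$ and $\partial_1$. Hence $dx'/d\xi=O(a)$ along the broken rays, and
$$
|\xi-x_1|+|y-x'|\le Ca . \tag{3.5}
$$
After projection to $\tilde\Sigma$, the functions $(\xi,y)$ are continuous coordinates, and they are smooth coordinates on each closed face. The vector field $b$ of (2.2), formed with $\tau_a$, is tangent to the projected rays. Thus, on each face,
$$
b^i\partial_iy_d=0 . \tag{3.6}
$$

Let $\Gamma=\{y_d\in\epsilon\mathbb Z\}$. Define cells and signs by
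$$
C_j=\{|\xi|<\ell,\ |y_i|<\ell,\ j\epsilon<y_d<(j+1)\epsilon\},\qquad e_j=(-1)^j .
$$

We must also replace the staircase by a smooth spacelike surface. Let
$$
\tau_*=\min\{\tau_a,\ c\,(3\ell-\max_i|x_i|)_+\},
$$
where $c>0$ is so small that the second function has slope at most $1/2$. For small $a$, we have $\tau_*=\tau_a$ on $|x_i|\le2\ell$.

Mollify $\tau_*$ in the coordinates $x$ at scale $\eta^2$, and multiply the result by $1-\eta$. Extend it by $\tau\circ I=-\tau$, and by zero elsewhere, to obtain a smooth function $\tau_\eta$ on $\tilde\Sigma$. Since the metric is Lipschitz,
$$
|\nabla\tau_\eta|\le(1-\eta)(1+C\eta^2+Ca\eta)<1
$$
for small $a$ and $\eta$. So $S_{\tau_\eta}$ is spacelike and $Q$-invariant. As $\eta\to0$, its coefficients converge in $L^2$ on the cube $|x_i|\le\ell$:
$$
b_\eta\to b,\qquad\nu_\eta\to0 . \tag{3.7}
$$
From now on, $r[\psi]$ is defined with respect to $S_{\tau_\eta}$.

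**A solution of small norm.** Fix a nonzero smooth $\psi_0$ supported in $|x_i|\le\ell/4$. Let $\Theta\not\equiv0$ be a smooth function with $\Theta(z+1)=-\Theta(z)$ whose restriction to $[0,1]$ is nonnegative and supported in $[1/4,3/4]$. Let $\epsilon$ be a small power of $2$. Define solutions by their data at $t=0$:
$$
s:\ (0,\psi_0\,\Theta(x_d/\epsilon)),\qquad s':\ (0,\psi_0\,|\Theta(x_d/\epsilon)|).
$$
Both have energy norm at most $C$. Since $\Theta$ has a bounded primitive, $\|s\|_-\le C\epsilon$. Lemma 2, with a single term, gives
$$
\|s\|_w^2\le C\epsilon\,w(1/\epsilon)\le C\epsilon^{1-\beta}. \tag{3.8}
$$

Write $s=\sum s_j$, where $s_j$ has the part of the data lying in $j\epsilon<x_d<(j+1)\epsilon$. Then $s'=\sum e_js_j$. If $a$ is small compared with $\epsilon$, then (3.5) and finite propagation speed show that the data of $s_j$ on $S_{\tau_\eta}$ are compactly supported in $C_j$.

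For fixed $\epsilon$, both $s'$ and its spatial gradient are $O(a)$ on $S_{\tau_\eta}$. The first form of (2.8) therefore gives
$$
\omega(r[\psi_0],s')=\int\psi_0^2\,|\Theta(x_d/\epsilon)|\,dx+O_\epsilon(a),
$$
uniformly in $\eta$. The integral has a positive limit as $\epsilon\to0$. Hence there is $c_0>0$ such that, for each small $\epsilon$, we can fix $a$ with
$$
\omega(r[\psi_0],s')\ge c_0\qquad\text{for all small }\eta. \tag{3.9}
$$

**Removing the cut.** The solution $r[\psi_0]$ cannot be used in (3.3), because its data do not vanish on $\Gamma$. Given $\delta>0$, we construct a smooth $\psi$ that vanishes near $\Gamma$, has support in that of $\psi_0$, and satisfies
$$
\|r[\psi]-r[\psi_0]\|_w\le C\delta\qquad\text{for small }\eta. \tag{3.10}
$$

Within the support of $\psi_0$, the creases meet $\Gamma$ in a compact subset of finitely many smooth submanifolds of codimension two. Such a set has zero $H^1$ capacity, as the usual logarithmic cutoff shows. Choose a smooth $\chi$, equal to $1$ near this set, with $\|\chi\psi_0\|_{H^1}\le\delta$. By Lemma 1,
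$$
\|r[\chi\psi_0]\|_w\le C\delta .
$$
Put
$$
\psi_1=(1-\chi)\psi_0,\qquad\zeta_n=\sum_j\zeta\big(2^n(y_d-j\epsilon)\big).
$$
For large $n$, the functions $\psi_1\zeta_n$ are supported in one fixed compact set that avoids the creases. In particular, they are smooth.

Let $C'$ denote constants that may depend on $\epsilon$, $a$ and $\chi$, but not on $n$ or $\eta$. We have $\|\psi_1\zeta_n\|_{H^1}\le C'2^{n/2}$, and hence
$$
\|r[\psi_1\zeta_n]\|_+\le C'2^{n/2}. \tag{3.11}
$$

To estimate the dual norm, use the second form of (2.8), paired with an arbitrary solution of energy norm at most $1$. By (2.9), its data satisfy $\|f\|_{H^1}+\|\nu_\eta\dot s\|\le C$.

Fix $n$. By (3.7), the first term of (2.8) tends to zero as $\eta\to0$, uniformly over these solutions. So does the error made by replacing $b_\eta$ by $b$ in the other two terms. After an integration by parts and use of (3.6), what remains is
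$$
-\int f\,\zeta_n\,\big(2b^i\partial_i\psi_1+\psi_1\operatorname{div}b\big)\,dx .
$$
No derivative falls on $\zeta_n$. This is the step that requires the cut to follow light rays.

Because $\int\zeta=0$, we can write $\zeta_n=2^{-n}\partial Z_n/\partial y_d$, where $Z_n$ is bounded and supported in $\operatorname{dist}(y_d,\epsilon\mathbb Z)<2^{-n}$. Integrate by parts in $y_d$, on the faces, where all coefficients are smooth. The last integral is then at most $C'2^{-3n/2}\|f\|_{H^1}$ in absolute value. By (2.5), for each large $n$ and all sufficiently small $\eta$,
$$
\|r[\psi_1\zeta_n]\|_-\le C'2^{-3n/2}. \tag{3.12}
$$

Equations (3.11) and (3.12) are the hypotheses of Lemma 2 with index $2n$ and $A_{2n}=C'2^{-n/2}$. Thus, for any finite set of coefficients with large indices, and for small $\eta$,
$$
\Big\|\sum_n\alpha_n\,r[\psi_1\zeta_n]\Big\|_w^2\le C'\sum_n\alpha_n^2\,2^{-n}w(4^n).
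$$
By (3.4) and $(*)$, choose the $\alpha_n$ with $\sum\alpha_n=1$ so that the right side is at most $\delta^2$, and then choose $\eta$. The function
$$
\psi=\psi_1\Big(1-\sum_n\alpha_n\zeta_n\Big)
$$
vanishes near $\Gamma$ and satisfies (3.10).

**The contradiction.** Put $r_j=r[1_{C_j}\psi]$, so that $\sum r_j=r[\psi]$. The data of $r_j$ are smooth and compactly supported in $C_j$. By (2.5), (3.9) and (3.10),
$$
\sum_je_j\,\omega(r_j,s_j)=\omega(r[\psi],s')\ge c_0-C\delta .
$$
On the other hand, Lemma 1 and (3.10) give
$$
\|r[\psi]\|_w\le C\|\psi_0\|_{H^1}+C\delta .
$$
Take $\delta$ so small that $C\delta\le c_0/2$. Equations (3.3) and (3.8) then imply
$$
c_0/2\le C\,C_0\,\epsilon^{(1-\beta)/2},
$$
which is false for small $\epsilon$. This proves the negative statement of Theorem 1 for $d\ge2$. ∎

### E. Scope of the results

The nonexistence proofs do not require a state to have finite moments. Suppose that states are defined on Weyl algebras, with the overlap condition that $\rho_U[e^{i\phi(F)}]$ be independent of $U$.

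Rescale the test functions of Secs. III C and III D. This gives $F_n$, $G_n$ and $U_n$ such that the $w$-norms of both test functions tend to zero, while $\omega_{U_n}(G_n,F_n)=\pi$. The two Weyl operators anticommute in $U_n$, so their expectation values cannot both tend to $1$. Hence $F\mapsto\rho_O[e^{i\phi(F)}]$ is not continuous at $0$ in the $w$-norm. For $w=1$, this excludes every state that is locally normal with respect to a quasifree Hadamard state.

Nonexistence uses only a slab about $\Sigma$, so it also holds when the time range is infinite. In particular, it holds on the whole of antipodally identified de Sitter space for any mass. The existence proof does use the regularity of the rescaled metric and potential up to $t=\pm T$.

The states of Sec. III A avoid the arbitrary choice of atlas to which Friedman and Higuchi objected. They are not Hadamard, however, so the usual renormalization of the stress-energy tensor does not apply to them. Theorem 1 shows that no other construction can avoid this.

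## IV. A note on two-dimensional spacetimes

It remains to prove (3.2) with $\kappa=1$ for the complete atlas when $d=1$. Now $\tilde\Sigma$ is a circle, and $B$ is an arc. The right side of (3.1) is the integral, along an arc of $S_\tau$, of the closed one-form dual to the current $s_F\nabla^as_G-s_G\nabla^as_F$. We may therefore deform this arc with its endpoints fixed. The new path need not be achronal.

Fix a small $t_0>0$. A vertical segment from $(t,x_0)$ to $(t',x_0)$ with $|t-t'|\le t_0$ is homotopic to a path made of two arcs. The first runs at constant $t$ to the opposite point $x_1$ of the circle. The second returns along the graph of $t+(t'-t)\vartheta(x)$, where
$$
0\le\vartheta\le1,\qquad\vartheta(x_1)=0,\qquad\vartheta(x_0)=1 .
$$
Choose $\vartheta$ with derivative bounded independently of $x_0$. For small $t_0$, both arcs lie on Cauchy surfaces of slope at most $1/2$.

Join each endpoint of the original arc vertically to $t=0$, and replace the vertical segments in this way. The arc is then homotopic to a path made of at most $4T/t_0+5$ arcs of Cauchy surfaces with slope at most $1/2$.

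On each of these arcs, apply (2.11) and the case $d=1$ of Lemma 3, which does not require $f$ to vanish at the endpoints. The sum of the resulting bounds is (3.2) with $\kappa=1$, with a constant independent of $U$. The construction of Sec. III A then applies, and the proof of Theorem 1 is complete. ∎

## Appendix A: Proof of Lemma 3

A fixed partition of unity reduces the problem to functions $f$ and $f_j$ compactly supported in a coordinate chart. Put $\mathcal M=\sum_j[f_j]$ and $g=1_Bf$. Then $\|g\|\le\mathcal M$.

For real numbers $A$ and $A'$,
$$
(A-A')^2\le2\,\big|A|A|-A'|A'|\big| .
$$
It follows that the oscillation of $f_j$ on a segment satisfies
$$
(\operatorname{osc}f_j)^2\le4\int_{\rm segment}|f_j|\,|\partial f_j| .
$$
Let $\operatorname{osc}_yf(x)$ be the oscillation of $f$ on the segment from $x$ to $x+y$. Integrating over $x$ gives
$$
\|\operatorname{osc}_yf_j\|\le C|y|^{1/2}[f_j].
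$$
Oscillation is subadditive, so $\|\operatorname{osc}_yf\|\le C|y|^{1/2}\mathcal M$.

Suppose that $f=0$ on $\partial B$. Then
$$
|g(x+y)-g(x)|\le\operatorname{osc}_yf(x).
$$
This is clear if both points lie in $B$ or both lie outside it. In the remaining case the segment meets $\partial B$, where $f$ vanishes. Hence
$$
\|g(\cdot+y)-g\|\le C|y|^{1/2}\mathcal M . \tag{A1}
$$

If $d=1$ and $B$ is an arc, the same pointwise bound holds except for $x$ in a set of length at most $2|y|$. Since $\sup|f|\le C\mathcal M$ in one dimension, (A1) holds in this case too.

Let $g_\lambda$ be a mollification of $g$ at scale $\lambda\le\lambda_0$, where $\lambda_0$ depends only on the chart. By (A1),
$$
\|g-g_\lambda\|\le C\lambda^{1/2}\mathcal M,\qquad\|g_\lambda\|_{H^1}\le C\lambda^{-1/2}\mathcal M .
$$
Therefore
$$
\Big|\int g\pi\,dx\Big|\le C\mathcal M\big(\lambda^{1/2}\|\pi\|+\lambda^{-1/2}\|\pi\|_{H^{-1}}\big).
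$$
Take $\lambda=\lambda_0\|\pi\|_{H^{-1}}/\|\pi\|$. ∎

## Appendix B: Proof of Lemma 4

Choose points $x_j\in C_j$. Choose also a small ball $B_0$ disjoint from $IB_0$, and distinct points $y_1,\dots,y_n\in B_0$.

The $n$-tuples in $\tilde\Sigma^n$ with distinct images in $\Sigma$ form a connected set, because the excluded tuples lie in finitely many submanifolds of codimension $d\ge2$. Join $(y_j)$ to $(x_j)$ by a smooth path in this set. Its projection is a motion of $n$ distinct points of $\Sigma$, which extends to an isotopy of $\Sigma$.

The lift of this isotopy commutes with $I$. It carries $B_0$ to a ball $B_1$ that contains every $x_j$ and is disjoint from $IB_1$.

Each $C_j$ is homeomorphic to $\mathbb R^d$. A compactly supported radial contraction about $x_j$ therefore carries $A_j$ into $B_1\cap C_j$. Combine these contractions with their conjugates by $I$ to obtain a homeomorphism $\Phi$ of $\tilde\Sigma$ that commutes with $I$. The set $B=\Phi^{-1}(B_1)$ has the required properties. ∎
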